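\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\newcommand{\CN}{\mathcal N}
\newcommand{\CP}{\mathcal P}
\newcommand{\CS}{\mathcal S}
\newcommand{\Mmax}{\mathcal M_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Ground states of analytic potentials]
{Every metrizable Choquet simplex is the set of ground states of an analytic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the map $x\mapsto dx \bmod 1$ and for any metrizable Choquet simplex, we construct an entire potential whose maximizing measures form that simplex. Its Aubry set is minimal, and its equilibrium states accumulate on every maximizing measure as the temperature goes to $0$.

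We also construct an entire potential with infinitely many maximizing periodic orbits, whose Aubry set has uncountably many irreducible components.

The main point is that flatness reproduces itself: a bounded number of flat connections between maximizing orbits can be turned into as many as one wishes by an arbitrarily small analytic perturbation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Ergodic optimization studies the invariant probabilities which maximize the integral of a potential $A$; see \cite{Je} for a survey. Among them, the \emph{ground states} are the accumulation points of the equilibrium states $\mu_\beta$ of $\beta A$ as $\beta\to+\infty$. One wants to know whether $\mu_\beta$ converges, and which maximizing measures it selects.

Convergence holds for locally constant potentials \cite{Br,Le1,CGU}, and may fail for Lipschitz ones \cite{CH,CR1}. Concerning selection, Leplaideur \cite{Le2}, continuing \cite{BLL}, studied a model with finitely many wells and conjectured that the flattest ones are selected in general. His conjecture assumes that the Aubry set has finitely many irreducible components, and it leaves aside what happens inside a component. Among H\"older or $C^\infty$ potentials nothing controls either point, because every closed invariant set is the zero set of a smooth non-positive function.

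Such examples rely on cut-off functions. A non-zero analytic function on the circle has finitely many zeros, so in the analytic class the same recipe only gives finitely many periodic orbits. One may therefore hope that analytic potentials have finitely many ergodic maximizing measures, which would make selection a finite-dimensional problem.

What is known over expanding circle maps supports this hope. Bousch \cite{Bo} proved that, for the doubling map, $\cos 2\pi(x-t)$ has a unique maximizing measure, which is Sturmian. Gao and Shen \cite{GS}, answering a question of Jenkinson \cite[Problem 3.12]{Je}, proved that the maximizing measures of an analytic potential have zero entropy, unless the potential is cohomologous to a constant. Gao, Shen and Zhang \cite{GSZ} proved that a prevalent analytic potential is maximized by a single periodic orbit. Their proof goes through Sturmian-like sets, which carry finitely many ergodic measures \cite{Bro}. To our knowledge, no analytic potential over an expanding circle map was known to have infinitely many ergodic maximizing measures, apart from those cohomologous to constants.

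We show that analyticity puts no restriction at all on the simplex of maximizing measures, and that lowering the temperature need not exclude any point of this simplex.

\subsection{Settings}
\subsubsection{The map and the potentials}
Let $d\ge2$ be an integer and $T(x)=dx$ on $\T=\R/\Z$. Fix any weights $\omega_n\ge e^{|n|}$, $n\in\Z$. Let $\CE$ be the Banach space of real functions on $\T$ such that
$$\|A\|:=\sum_{n}\omega_n|\widehat A(n)|<+\infty .$$
Its elements are real analytic. They are entire if, for instance, $\omega_n=e^{n^2}$. Birkhoff sums are denoted by $S_nA$.

\subsubsection{The Aubry set and the Gibbs measures}
Let $A$ be Lipschitz continuous. We write $m(A)$ for the maximum of $\int A\,d\mu$ over invariant probabilities, and $\Mmax(A)$ for the set of maximizing measures. This set is a non-empty metrizable Choquet simplex, and it depends upper semi-continuously on $A$.

For a periodic orbit $O$ put $A(O)=\sum_{x\in O}A(x)$. A sequence $(O_k)$ of periodic orbits is \emph{tight} for $A$ if $(A-m(A))(O_k)\to0$. The \emph{Aubry set} $\Omega(A)$ consists of the limits of points $x_k\in O_k$ along tight sequences. Two points are in the same \emph{irreducible component} if they are limits along the same tight sequence. By shadowing, these definitions agree with those of \cite{CLT,GLT}.

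We use the following facts from \cite{CLT}. The set $\Omega(A)$ is non-empty, compact and invariant, and the maximizing measures are the invariant probabilities that it supports. There is a \emph{subaction}, that is, a continuous function $V$ with
$$A^V:=A-m(A)+V-V\circ T\le0,$$
and one can take $\mathrm{Lip}(V)\le \mathrm{Lip}(A)$. For any subaction, $A^V$ vanishes on $\Omega(A)$.

Let $\CP(\beta)$ be the pressure of $\beta A$, let $\mu_\beta$ be its equilibrium state, and let $H_\beta$ be the positive eigenfunction of its transfer operator (see \cite{Bow,CLT}). The measure $\mu_\beta$ is ergodic, has no atom and, for fixed $\beta$, depends continuously on $A$. We have $\mathrm{Lip}(\log H_\beta)\le\beta\,\mathrm{Lip}(A)$, and for every inverse branch $\tau$ of $T^n$,
\begin{equation}\label{jac}
\mu_\beta(\tau E)=\int_E e^{\beta S_nA(\tau x)-n\CP(\beta)}\,\frac{H_\beta(\tau x)}{H_\beta(x)}\,d\mu_\beta(x).
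\end{equation}

\subsection{Results}
The following statements hold for every $d\ge2$ and every choice of weights.

\medskip\noindent{\bf Theorem 1.}
{\it Let $\CS$ be a non-empty metrizable Choquet simplex. There exists $A\in\CE$ such that
\begin{enumerate}
\item $\Mmax(A)$ is affinely homeomorphic to $\CS$;
\item every maximizing measure is a ground state;
\item $T$ is minimal on $\Omega(A)$.
\end{enumerate}}

\medskip
For example, the Gibbs measures of an entire potential can accumulate on uncountably many ergodic measures, and their limit set can be the Poulsen simplex. In Theorem 1 there is only one irreducible component. The next result shows that the finiteness assumption of \cite{Le2} does not follow from analyticity either.

\medskip\noindent{\bf Theorem 2.}
{\it There exists $A\in\CE$ such that $\Omega(A)$ has continuum many irreducible components, infinitely many of which are periodic orbits.}

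\medskip
The proofs also show that one degeneracy of finite codimension generates all these behaviors.

\medskip\noindent{\bf Corollary 3.}
{\it There are a closed subspace of finite codimension of $\CE$, and a non-empty open subset $\mathcal U$ of this subspace, with the following properties. Every potential in $\mathcal U$ has the Dirac mass at $0$ as its only maximizing measure. Every potential in $\mathcal U$ is a limit of potentials satisfying Theorem 1, for any given $\CS$, and of potentials satisfying Theorem 2.}

\medskip
Theorem 2 may be compared with Newhouse's coexistence of infinitely many sinks \cite{Ne}. Arbitrary simplices were realized for minimal subshifts by Downarowicz \cite{Do}, and for post-critical sets of quadratic maps by Cortez and Rivera-Letelier \cite{CoR}. As in \cite{CoR}, we use the representation of a simplex as an inverse limit \cite{LL}. Making $\mu_\beta$ oscillate by successive small perturbations is the scheme of \cite{CH,CR1}; see also \cite{CR2} for the geometric potential of quadratic-like maps. What is new here is a way to build the required maximizing sets by analytic perturbations.

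\subsection{Further improvements: discussion of the hypotheses}
Linearity of $T$ is used in an essential way in Section \ref{sec-mult}, where we need two orbit segments with exactly the same derivative. We do not treat non-linear expanding maps.

The Fourier coefficients of our potentials decay as fast as one wishes, but the construction needs infinitely many of them. It does not decide whether a trigonometric polynomial, not cohomologous to a constant, can have infinitely many ergodic maximizing measures.

The ground states always form a closed connected subset of $\Mmax(A)$. Theorem 1 realizes the largest one. We do not know whether every such subset can be realized in $\CE$.

\subsection{Plan of the paper}
In Section \ref{sec-net} we consider potentials whose Aubry set is contained in finitely many periodic and connecting orbits. We say what it means for a connection to be flat.

In Section \ref{sec-surgery} we rearrange flat connections by small perturbations. None of these operations increases their number.

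Section \ref{sec-mult} is the core of the paper. A flat connection is split into two connections which are no longer flat. Their slopes are made integer multiples of a small unit. An auxiliary loop then removes one unit at each turn, until both connections are flat again.

Theorem 1 is proved in Section \ref{sec-th1}, Theorem 2 in Section \ref{sec-th2} and Corollary 3 in Section \ref{sec-cor}.

\section{Networks and an expression for the Birkhoff sums}\label{sec-net}
The goal of this section is Lemma \ref{criterion}, which reduces the optimization problem near a suitable potential to a problem about words.

\subsection{Networks and circuits}
\begin{definition}
A \emph{network} $\Gamma$ is a finite non-empty directed graph, possibly with loops and multiple edges, with the following data.

The vertices are distinct periodic orbits. A vertex $v$ has a base point $z_v$, a least period $p_v$ and an invariant probability $\nu_v$. We put $\theta_v=d^{-p_v}$.

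An edge $e$ from $o(e)$ to $t(e)$ is given by a real number $y_e\ne0$ and an integer $\ell_e\ge0$ with $T^{\ell_e}(z_{o(e)}+y_e)=z_{t(e)}$. The numbers $\theta_{o(e)}^ny_e$, $n\in\Z$, are the \emph{exits} of $o(e)$ along $e$. Distinct edges with the same origin are required to have distinct exits. The \emph{sign} of $e$ is that of $y_e$.
\end{definition}

The \emph{orbit} of $e$ is the full orbit through the points $z_{o(e)}+\theta_{o(e)}^ny_e$, $n\ge0$. It tends to $o(e)$ in the past and lands on $t(e)$. Replacing $(y_e,\ell_e)$ by $(\theta_{o(e)}y_e,\ell_e+p_{o(e)})$ or by $(y_e,\ell_e+p_{t(e)})$ only reparametrizes the edge. The union $K(\Gamma)$ of the vertices and of the orbits of the edges is compact. Its ergodic measures are the $\nu_v$.

Put $\psi_e(x)=y_e+d^{-\ell_e}x$, so that $T^{\ell_e}(z_{o(e)}+\psi_e(x))=z_{t(e)}+x$. A \emph{circuit} is a cyclic word $e_1n_1e_2n_2\dots e_kn_k$ with $t(e_i)=o(e_{i+1})$ and $n_i\ge1$. The \emph{positions} $x_i$ of its letters $e_i$ are the unique solution of
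$$x_i=\theta_{t(e_i)}^{n_i}\,\psi_{e_{i+1}}(x_{i+1}).$$
The points $z_{t(e_i)}+x_i$ lie on one periodic orbit. From the $i$-th point to the next, this orbit stays within $|x_{i+1}|$ of the orbit of $e_{i+1}$. We say that it takes the exit $\zeta=\theta_{t(e_i)}^{n_i}y_{e_{i+1}}$ after $e_i$. A \emph{$\rho$-circuit} is a circuit with $|x_i|\le\rho$ for all $i$. In that case $x_i=\zeta(1+O(\rho))$.

Fix a small $\eta>0$ and let $\CN_v$ be the closed $\eta$-neighborhood of $v$. We choose $\eta$ so that the points of the vertices are more than $2d\eta$ apart. We also ask that the orbit of each edge $e$ lies in the interior of $\CN_{o(e)}$ up to some time, and then avoids all the $\CN_v$ until it lands on $t(e)$. A \emph{visit} of an orbit to $v$ is a maximal interval of time spent in $\CN_v$.

\begin{lemma}\label{coding}
Let $\rho$ be small.
\begin{enumerate}
\item The word of a $\rho$-circuit can be read from the visits of its orbit. In particular this orbit is not a vertex, and a word which is not a repetition of a shorter one runs through it exactly once.
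\item There is an open neighborhood $U$ of $K(\Gamma)$ with the following property. If a visit to $v$ ends at a point of $U$, then the orbit follows an edge $e$ leaving $v$, and its next visit is to $t(e)$, with a position $|x|\le\rho$. Every periodic orbit in $U$ is a vertex or a $\rho$-circuit.
\end{enumerate}
\end{lemma}
\begin{proof}
A visit to $v$ ends in the compact set $\{\eta/d\le \mathrm{dist}(\cdot,v)\le\eta\}$. This set meets $K(\Gamma)$ in finitely many distinct points $u_e$, one for each edge $e$ leaving $v$.

A $\rho$-circuit shadows its edges. Hence its visit to $t(e_i)$ ends near $u_{e_{i+1}}$, at a time which determines $n_i$, and it makes no other visits. This gives (1).

If $U$ is small, a visit ending in $U$ ends close to some $u_e$, and the orbit follows $e$ by continuity. Every point of $K(\Gamma)$ lands on a vertex, so every orbit in $U$ makes a visit. Cutting a periodic orbit in $U$ along its visits gives (2).
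\end{proof}

\subsection{Semi-continuity of the Aubry set}
The first half of the next proof constructs a separating subaction in the sense of \cite{GLT}. The second half adapts an argument of Bernard \cite{Be}.

\begin{lemma}\label{usc}
Assume that $A$ is $C^1$ and $\Omega(A)\subset K(\Gamma)$. There is a subaction $V_*$ with $A^{V_*}<0$ outside $\Omega(A)$. If $U$ is an open neighborhood of $\Omega(A)$ and $B$ is $C^1$-close enough to $A$, then every tight sequence for $B$ is eventually contained in $U$.
\end{lemma}
\begin{proof}
We may assume $m(A)=0$. Let $z\notin\Omega(A)$. There are $\delta>0$ and an open interval $I\ni z$ such that $A(O)\le-2\delta$ for every periodic orbit $O$ meeting $I$. Let $I'\ni z$ be a much smaller open interval. A periodic orbit $O$ with $k$ points in $I'$ is cut by them into $k$ segments. Each segment is shadowed by the orbit of a periodic point of $I$, with an error at most $\delta$ on the Birkhoff sum. Thus $A(O)\le-k\delta$.

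Take a Lipschitz function $0\le\chi\le\delta$ supported in $I'$, with $\chi(z)>0$. Periodic measures are dense, so $m(A+\chi)=0$. A subaction $V$ for $A+\chi$ then satisfies $A^V\le-\chi$. A countable convex combination of such functions gives $V_*$.

Suppose that the second claim fails. Then there are $B_k\to A$ and periodic orbits $O_k\not\subset U$ with $(B_k-m(B_k))(O_k)\to0$. Along a subsequence, subactions for $B_k$ converge uniformly to a subaction $V$ for $A$, and $A^V\to0$ uniformly on $O_k$. The function $\phi=V-V_*$ satisfies
$$\phi\circ T-\phi=A^{V_*}-A^V .$$
It is invariant on $\Omega(A)$, whose points all land on vertices, so $\phi(\Omega(A))$ is finite. At a limit point $z$ of the $O_k$ we have $\phi(Tz)\le\phi(z)$, with equality only if $z\in\Omega(A)$.

Passing to a subsequence, points of $O_k$ converge to some $z\notin U$. Choose $t\notin\phi(\Omega(A))$ with $\phi(Tz)<t<\phi(z)$. Since $O_k$ is periodic, for large $k$ it contains a point $z_k'$ with $\phi(z_k')<t\le\phi(Tz_k')$. A limit $z'$ of these points satisfies $\phi(z')=\phi(Tz')=t$. Hence $z'\in\Omega(A)$, which contradicts the choice of $t$.
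\end{proof}

\subsection{Flat edges and sharp edges}
From now on potentials are $C^\infty$. We add to the data of a network a real number $F_v(0)$ for each vertex. For a potential $A$ we set
\begin{align*}
\lambda_v&=-S_{p_v}A(z_v),\\
F_v(x)&=F_v(0)+\sum_{n\ge1}\big(S_{p_v}A(z_v+\theta_v^nx)+\lambda_v\big),\\
G_e(x)&=F_{o(e)}(\psi_e(x))+S_{\ell_e}A(z_{o(e)}+\psi_e(x))-F_{t(e)}(x).
\end{align*}
These are affine in $A$. If $v=o(e)$ and $x=\theta_v^n\psi_e(x')$, the Birkhoff sum from $z_v+x$ to $z_{t(e)}+x'$ is
\begin{equation}\label{step}
G_e(x')-n\lambda_v+F_{t(e)}(x')-F_v(x).
\end{equation}
Hence the sum of $A$ along a circuit is
\begin{equation}\label{sum}
\sum_i\big(G_{e_i}(x_i)-n_i\lambda_{t(e_i)}\big).
\end{equation}
If $t(e)=o(e')=v$, the word $e\,n\,e'$ defines an edge from $o(e)$ to $t(e')$, with $\ell=\ell_e+np_v+\ell_{e'}$ and
\begin{equation}\label{comp}
\psi_{ene'}=\psi_e(\theta_v^n\psi_{e'}),\qquad G_{ene'}=G_e(\theta_v^n\psi_{e'})-n\lambda_v+G_{e'} .
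\end{equation}

\begin{definition}
An edge $e$ is \emph{flat} if $G_e(0)=G_e'(0)=0$ and $q_e:=-G_e''(0)>0$. It is \emph{sharp} if $G_e(0)=0$, $s_e:=-G_e'(0)>0$, and all the edges leaving $t(e)$ are positive.

The potential $A$ \emph{carries} $\Gamma$ if $m(A)=0$, $\Omega(A)\subset K(\Gamma)$, all the $\lambda_v$ vanish, and every edge is flat or sharp.
\end{definition}

In that case $\Mmax(A)$ is the convex hull of the $\nu_v$. The first reparametrization of an edge then leaves $G_e$ unchanged, and the second one replaces it by $G_e(\theta_{t(e)}\,\cdot)$. A flat edge is a tangency between two of the functions used in the transversality argument of \cite{GS}; compare also with the twist condition in \cite{LOS}.

\begin{lemma}\label{solve}
The linear parts of the forms $\lambda_v$, $G_e(0)$, $G_e'(0)$, $G_e''(0)$ are linearly independent on trigonometric polynomials.

Let $L_1,\dots,L_k$ be affine forms vanishing at $A$, whose linear parts are independent on trigonometric polynomials. Let $L_i^\eps$ be affine forms converging pointwise to $L_i$ as $\eps\to0$. Then for small $\eps$ the system $L_i^\eps(B)=0$ has a solution such that $B-A$ is a trigonometric polynomial and $\|B-A\|\to0$.
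\end{lemma}
\begin{proof}
The point $u_e$ from the proof of Lemma \ref{coding} is isolated in $K(\Gamma)$ and lies on no other edge. A function supported near $u_e$ changes the $2$-jet of $G_e$ at $0$ arbitrarily, and changes none of the other forms. A function supported near $z_v$ changes $\lambda_v$ and no other $\lambda_{v'}$. So the forms are independent on $C^\infty$. They are $C^2$-continuous, hence also independent on trigonometric polynomials.

For the second claim, choose a $k$-dimensional space of trigonometric polynomials on which the linear parts of the $L_i$ are independent, and apply Cramer's rule there.
\end{proof}

\begin{lemma}\label{criterion}
Let $A$ carry $\Gamma$, let $\rho$ be small, and let $B$ be $C^1$-close enough to $A$. Let $\Gamma'$ be a network such that, for $B$, the vertices of $\Gamma'$ have zero sum and its edges are flat or sharp. Assume that, for $B$,
\begin{enumerate}
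\item every vertex of $\Gamma$ which is not in $\Gamma'$ has $\lambda_v>0$;
\item the sum \eqref{sum} is non-positive for every $\rho$-circuit of $\Gamma$;
\item $\rho$-circuits of $\Gamma$ whose sums tend to $0$ accumulate only on $K(\Gamma')$.
\end{enumerate}
Then $B$ carries $\Gamma'$. The required closeness does not depend on $\Gamma'$.
\end{lemma}
\begin{proof}
By Lemmas \ref{coding} and \ref{usc}, a tight sequence for $B$ eventually consists of vertices and $\rho$-circuits of $\Gamma$. Their sums are non-positive, so $m(B)\le0$. The vertices of $\Gamma'$ give $m(B)=0$. Then (1) and (3) give $\Omega(B)\subset K(\Gamma')$.
\end{proof}

\section{Surgery on networks}\label{sec-surgery}
In this section and the next one, $A\in\CE$ carries $\Gamma$. We say that \emph{we can} make a modification of the network if a network so modified is carried by potentials $B$ arbitrarily close to $A$ in $\CE$. Such modifications can be composed.

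All the proofs follow one pattern. We fix a small $\rho$, impose equations depending on a parameter $\eps\to0$, solve them by Lemma \ref{solve}, and apply Lemma \ref{criterion}. Those of the forms $\lambda_v,G_e(0),G_e'(0),G_e''(0)$ which are not replaced by an equation keep their values. The functions $G_e$ refer to $B$, and $\kappa$ denotes positive constants independent of $\eps$.

For small $\rho$ and $\eps$, an edge which is flat for $A$ has $G_e''\le-q_e/2$ on $[-\rho,\rho]$. An edge which is sharp for $A$ has $G_e'\le-s_e/2$ on $[0,\rho]$, where all its positions lie. So an edge which stays flat or sharp contributes at most $-\kappa x_i^2$ to \eqref{sum}.

New vertices and edges will always be words in the old edges, with positions tending to $0$. They are therefore arbitrarily close to the old edges from which they are made.

\subsection{Elementary operations}
\begin{lemma}\label{elem}
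We can do each of the following.
\begin{enumerate}
\item[(a)] Delete some edges, and some vertices together with the edges touching them, leaving at least one vertex. The $2$-jets at $0$ of the remaining $G_e$ do not change.
\item[(b)] If all the edges leaving $t(e)$ are positive, give $-G_e'(0)$ any nearby positive value, without changing the other forms. In particular we can make $e$ sharp.
\item[(c)] If $e\ne e'$ are flat and $t(e)=o(e')$, replace $e$ by a flat edge $e\,n\,e'$ of the same sign, and keep $e'$.
\item[(d)] Suppose that the only edge leaving a vertex $v$ is a sharp edge $a$, and that the edges entering $v$ are flat. Remove $v$ and $a$, and replace each edge entering $v$ by two sharp edges ending at $t(a)$. They have the same origin and sign as the old edge, and slopes arbitrarily close to $s_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Impose $G_e(0)=-\eps$ and $\lambda_v=\eps$ for the deleted edges and vertices. All the terms of \eqref{sum} are non-positive, and a circuit using a deleted edge has sum at most $-\eps$.

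(b) The positions of $e$ lie in $[0,\rho]$, where we still have $G_e(x)\le-\kappa x^2$.

(c) Put $\bar x=\theta_{t(e)}^ny_{e'}$ with $n\to+\infty$, and impose $G_e(\bar x)=G_e'(\bar x)=0$. Then $G_e(x)\le-\kappa(x-\bar x)^2$. In a circuit with sum close to $0$, every $e$ is thus followed by $n\,e'$, and the positions of the other letters are close to $0$. By \eqref{comp}, $e\,n\,e'$ is flat.

(d) Put $\eps=\theta_v^n$. For each $e$ entering $v$, impose $G_e(\eps y_a)=G_e(\eps\theta_vy_a)=0$. We write the second equation as the vanishing of a divided difference, so that the two forms tend to $G_e(0)$ and $G_e'(0)$. By \eqref{comp}, for $m=n$ and $m=n+1$ the function $G_{ema}$ vanishes at $0$ and has derivative $G_a'+O(\eps)$ on $[0,\rho]$. These two words are the new sharp edges. Their numbers $y$ are distinct and close to $y_e$.

For any other $m$, the position of $e$ is at distance at least $\kappa\eps$ from the interval between the two zeros of $G_e$. By concavity, the block $e\,m\,a$ then contributes at most $-\kappa\eps^2$. We obtain the required network together with the isolated vertex $v$, which we delete by (a).
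\end{proof}

\subsection{Creating new vertices}
Let $W$ be a set of vertices such that all the edges touching $W$ are flat. An \emph{arrow} $e\to e'$ is a pair of edges with $t(e)=o(e')\in W$, together with an exit along $e'$.

\begin{definition}
A \emph{wiring} of $W$ is a partition of the edges touching $W$ into \emph{rings} $r_0\to\dots\to r_k\to r_0$ (with $k\ge0$) and \emph{tracks} $e_1\to\dots\to e_l$ (with $l\ge1$), completed as follows.
\begin{enumerate}
\item If the last edge $f$ of a track ends in $W$, there is an arrow $f\to r_0$ to the first edge of some ring. It is called a \emph{junction}. At this stage each edge $e$ ending in $W$ emits one arrow, whose exit is denoted by $\xi_e$. For a junction we require
$$q_f\xi_f^2>q_g\xi_g^2,\qquad\text{where $g$ is the last edge of the ring.}$$
\item If the first edge $e_1$ of a track starts in $W$, there is a further arrow $r_i\to e_1$ from an edge of some ring, other than its last edge. We call $r_i$ a \emph{switch}. The exit $\xi'_{r_i}$ of this arrow has the sign of $\xi_{r_i}$, and no exit lies strictly between them. Distinct tracks have distinct switches.
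\end{enumerate}
\end{definition}

\begin{proposition}\label{wiring}
Given a wiring, we can replace $W$ and the edges touching it by one vertex for each ring and one flat edge for each track. A track starting at a switch $r$ gets the sign of $\xi_r'-\xi_r$. A track starting outside $W$ keeps the sign of its first edge.

As the perturbation tends to $0$, the period of the vertex given by $r_0\to\dots\to r_k\to r_0$ tends to infinity, and its measure tends to $\frac1{k+1}\sum_i\nu_{t(r_i)}$. In the Hausdorff metric, this vertex tends to the closure of the union of the orbits of the $r_i$.
\end{proposition}
\begin{proof}
Let $\eps=d^{-n}$, where $n$ is a large multiple of all the periods. We realize an arrow $e\to e'$ with exit $\xi$ by taking the exit $\eps\xi$. The positions of $e$ and $e'$ are then related by
$$x=\Psi(x'),\qquad \Psi=\eps\xi\,\psi_{e'}/y_{e'} .$$
The slope of $\Psi$ is a power of $d$, of order $\eps$. Put $\bar x_e=0$ if $t(e)\notin W$. Define the other $\bar x_e$ by $\bar x_e=\Psi(\bar x_{e'})$ along the arrow with exit $\xi_e$. For a switch, define $\bar x_e'$ in the same way along its second arrow. Then $\bar x_e=\eps\xi_e+O(\eps^2)$ and $\bar x_e'=\eps\xi_e'+O(\eps^2)$.

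\smallskip
{\bf First step: the equations.}
Each edge $e$ starting in $W$ receives exactly one arrow $e^-\to e$ which is not a junction. Let $\Psi_e$ be its map. Define $\wt G_e=G_e+P_e$, where $P_e=0$ if $o(e)\notin W$, and otherwise
$$P_e(x)=\wt G_{e^-}(\Psi_e(x))-\wt G_{e^-}(\Psi_e(\bar x_e)).$$
This system is a contraction for the derivatives on $[-\rho,\rho]$. Its unique solution is linear in the potential $B$, and $\|P_e\|_{C^2}=O(\eps\|B\|_{C^2})$. For each edge $e$ touching $W$ we impose $\wt G_e(\bar x_e)=0$, and
$$\wt G_e'(\bar x_e)=0\ \text{ if $e$ is not a switch},\qquad
\frac{\wt G_e(\bar x_e')-\wt G_e(\bar x_e)}{\bar x_e'-\bar x_e}=0\ \text{ if $e$ is a switch}.$$
These forms tend to $G_e(0)$ and $G_e'(0)$, so Lemma \ref{solve} applies.

For the solution, these $\wt G_e$ satisfy $\wt G_e''\le-q_e/2$ on $[-\rho,\rho]$ and have a critical point of size $O(\eps)$. It follows that $|P_e|\le C\rho\eps^2$ on $[-\rho,\rho]$, with $C$ independent of $\rho$ and $\eps$.

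\smallskip
{\bf Second step: the circuits.}
To consecutive letters $e,e'$ of a $\rho$-circuit, with positions $x,x'$, we attach
$$\Delta=\wt G_e(x)-P_{e'}(x').$$
The sum \eqref{sum} is the sum of these numbers. There are four cases.

$\bullet$ If $t(e)\notin W$, then $\Delta=\wt G_e(x)\le-\kappa x^2$.

$\bullet$ If $t(e)\in W$ and the step is not an arrow, the exit taken is neither $\eps\xi_e$ nor $\eps\xi_e'$. There is no exit between these two. So $x$ is at distance at least $\kappa\eps$ from the convex hull of the zeros of $\wt G_e$, and $\wt G_e(x)\le-\kappa\eps^2$, with $\kappa$ independent of the small number $\rho$. If $\rho$ was chosen small enough, then $\Delta\le-\kappa\eps^2/2$.

$\bullet$ If the step is an arrow but not a junction, then $\Delta=\wt G_e(\Psi_{e'}(\bar x_{e'}))=0$.

$\bullet$ If the step is a junction $f\to r_0$ with map $\Psi$, and $g$ is the last edge of the ring, then
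$$\Delta(x')=\wt G_f(\Psi(x'))-\wt G_g(\Psi_{r_0}(x')).$$
Neither $f$ nor $g$ is a switch, so $\Delta$ has a double zero at $\bar x_{r_0}$. Uniformly on $[-\rho,\rho]$,
\begin{equation}\label{second}
\Delta''=(\Psi')^2\big(\wt G_f''\circ\Psi-(\xi_g/\xi_f)^2\,\wt G_g''\circ\Psi_{r_0}\big)
=-(\Psi')^2\big(q_f-(\xi_g/\xi_f)^2q_g+o(1)\big).
\end{equation}
Hence $\Delta\le-\kappa\eps^2(x'-\bar x_{r_0})^2$.

All circuits therefore have non-positive sum. Fix $\eps$. A circuit with sum close to $0$ crosses $W$ only along arrows. Its positions are close to $\bar x_{r_0}$ after each junction, and close to $0$ at the vertices outside $W$.

\smallskip
{\bf Third step: the new network.}
By Lemma \ref{coding}, the rings give distinct new periodic orbits, each run through once. The base point of such an orbit $v$ is taken to be $z_{t(r_0)}+\bar x_{r_0}$.

A track gives an edge. If the track starts at a switch $r_i$, this edge first follows the ring from $r_0$ to $r_i$. Its number $y$ is then $\bar x'_{r_i}-\bar x_{r_i}$ times a power of $d$, and is of order $\eps^{i+1}$. Since $\theta_v$ is of order $\eps^{k+1}$, distinct switches give distinct exits. If the track starts outside $W$, its number $y$ is close to $y_{e_1}$.

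Put $\Phi_e=F_{t(e)}+\wt G_e$. By \eqref{step}, the Birkhoff sum of $B$ over one step is $\Phi_{e'}(x')-\Phi_e(x)+\Delta$. Along a ring, $\Delta$ vanishes identically. Thus $\lambda_v=0$ and, if we choose $F_v(0)=\Phi_{r_0}(\bar x_{r_0})$,
$$F_v(x)=\Phi_{r_0}(\bar x_{r_0}+x).$$
The same telescoping gives the function $G$ of a track with last edge $f$. It is $\Delta(\bar x_{r_0}+x)$ if the track ends with a junction, and $\wt G_f(x)$ otherwise. In both cases the new edge is flat.

By the second step, circuits with sums tending to $0$ are rings, or circuits of the new network with positions tending to $0$. So Lemma \ref{criterion} applies, with the vertices of $W$ kept as isolated vertices. We then delete them. The last assertions hold because every arrow lasts $n+O(1)$ iterations, and $n+O(1)$ of them are spent turning around the corresponding old vertex.
\end{proof}

\begin{remark}\label{unit}
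Let $c$ be the edge given by a track which starts at a switch $r$ and ends with a junction. By \eqref{second} and the third step, $q_c|y_c|\in d^{\Z}\alpha_\eps(B)$, where
$$\alpha_\eps=\frac{|\bar x_r'-\bar x_r|}{\eps}\Big(-\wt G_f''(\bar x_f)+(\xi_g/\xi_f)^2\,\wt G_g''(\bar x_g)\Big).$$
The linear forms $\alpha_\eps$ converge to
$$\alpha=|\xi_r'-\xi_r|\big(-G_f''(0)+(\xi_g/\xi_f)^2G_g''(0)\big),$$
and $\alpha(A)>0$. Suppose that some sharp edges $R$ satisfy $s_R=t_R\,\alpha(A)$. Instead of keeping their slopes fixed, we may impose $G_R'(0)+t_R\alpha_\eps=0$. The limit forms are still independent and vanish at $A$, and the proof is otherwise unchanged. In the new network we get $s_R=t_R\,d^Nq_c|y_c|$, with an integer $N$ independent of $R$.
\end{remark}

\section{Multiplication of flat edges}\label{sec-mult}
The goal of this section is Proposition \ref{rose}, which produces any number of flat edges from a fixed number of them.

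\subsection{The counter}
The next lemma turns any number of sharp edges into flat ones, using a single flat loop.

\begin{lemma}\label{counter}
Let $w\ne v$ be vertices. Assume that
\begin{enumerate}
\item the only edge leaving $w$ is a flat positive edge $b$, which ends at $v$;
\item the edges $R$ entering $w$ are sharp, and $\theta_w\max s_R<\min s_R$;
\item the only negative edge leaving $v$ is a flat loop $c$, and $p_v$ divides $\ell_c$;
\item $s_R=k_R\,d^Nq_c|y_c|$, where $N\in\Z$ and the $k_R$ are positive integers with $4k_R\theta_v\le\theta_w$.
\end{enumerate}
Then we can remove $w$ and $b$, and replace each $R$ by a flat edge from $o(R)$ to $v$ of the same sign.
\end{lemma}
\begin{proof}
After reparametrizing $b$ and $c$ and changing $N$, we may assume $\ell_c=0$ and $q_b\ge q_c$. Write $y=y_c<0$, so that $\psi_c(x)=y+x$. We take $\rho\le|y|/4$.

Choose $i_0\in\Z$ such that $D=\theta_w^{i_0}d^{-\ell_b}$ satisfies $1\le Dd^N<\theta_w^{-1}$. For each $R$, the number $j=j_R=k_RDd^N$ is a positive integer, and
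\begin{equation}\label{count}
Ds_R=j\,q_c|y|,\qquad 1+2j<\frac{3}{4\theta_v}.
\end{equation}
Let $n=i_0+n'p_v$ and $m=n'p_w$, with $n'\to+\infty$. Put
$$\eps=\theta_w^n,\qquad \sigma=\theta_v^m,\qquad \sigma_i=\sigma^{2^i}.$$
Then $\eps d^{-\ell_b}=D\sigma$. By (2), we can fix $\Lambda$ such that
\begin{equation}\label{Lambda}
\theta_w\Lambda<s_R\,y_b(1-\theta_w)<\Lambda\qquad\text{for all }R.
\end{equation}
For each $R$ consider the words
$$M_0=R\,n\,b,\qquad M_{i+1}=M_i\,(2^im)\,c\quad(0\le i\le j).$$
The new edge will be $M=M_{j+1}$. When its position is $0$, the position $\bar x_i$ of $M_i$ is given by $\bar x_{j+1}=0$ and $\bar x_i=\sigma_i(y+\bar x_{i+1})$.

\smallskip
{\bf First step: the equations.}
In place of the values of $\lambda_w$, $G_b'(0)$, $G_R(0)$ and $G_R'(0)$, we impose
$$\lambda_w=\Lambda\eps,\qquad G_b'(\sigma y)=0,\qquad G_M(0)=0,\qquad G_M'(0)=0 .$$
In the third equation we replace the term $n\lambda_w$ by its value $n\Lambda\eps$, which tends to $0$. The form then tends to $G_R(0)+G_b(0)+(j+1)G_c(0)$. We divide the fourth equation by $\sigma_{j+1}$ and use $G_c'(0)=G_b'(\sigma y)=0$. It becomes
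$$D\,G_R'(\eps\psi_b(\bar x_0))+\frac{G_b'(\bar x_0)-G_b'(\sigma y)}{\sigma}+\sum_{i=1}^{j}\frac{G_c'(\bar x_i)-G_c'(0)}{\sigma_i}=0 .$$
This form tends to $DG_R'(0)+jyG_c''(0)$, which vanishes at $A$ by \eqref{count}. The limit forms and the unchanged forms are independent, so Lemma \ref{solve} applies.

By \eqref{comp}, on $[-\rho,\rho]$ we have $G_{M_0}''=G_b''+o(1)$, and $G_{M_i}''=G_c''+o(1)$ for $i\ge1$. In particular $M$ is flat, and $G_M(x)\le-\kappa x^2$ on $[-\rho,\rho]$.

\smallskip
{\bf Second step: leaving the word too early.}
Let $g_i=G_{M_i}'(\bar x_i)$. Then $g_{i+1}=\sigma_ig_i+G_c'(\bar x_{i+1})$ and $g_j=0$. Since $\sigma_{i+1}=\sigma_i^2$, downward induction gives
$$g_i=(j-i+o(1))\,q_cy\,\sigma_i\qquad(0\le i\le j).$$
Moreover $G_{M_i}(\bar x_i)=-\sum_{l>i}G_c(\bar x_l)=O(\sigma_i^4)$. Put $q=q_b$ if $i=0$, and $q=q_c$ otherwise. For bounded $t$,
\begin{equation}\label{parabola}
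G_{M_i}(\sigma_iyt)=\sigma_i^2y^2\Big((j-i)q_c(t-1)-\frac q2(t-1)^2+o(1)\Big).
\end{equation}
Both roots of this quadratic polynomial lie in $[1,1+2j]$.

Suppose that, in a $\rho$-circuit, $M_i$ is not followed by $(2^im)\,c$. Write its position as $\sigma_iyt$. If the next edge is not $c$, then $t<0$. Otherwise $t\in\theta_v^l[\frac34,\frac54]$ for some integer $l\ne0$. In all cases $t\le\frac58$ or $t\ge\frac3{4\theta_v}$. By \eqref{count}, \eqref{parabola} and concavity, the block $M_i$ contributes at most $-\kappa\sigma_i^2$.

\smallskip
{\bf Third step: a wrong stay at $w$.}
As long as the positions lie in $[-\rho,\rho]$, the mean value theorem gives
$$G_{R(l+1)b}(x)-G_{Rlb}(x)=\theta_w^l\,\psi_b(x)(1-\theta_w)\,|G_R'(\zeta)|-\Lambda\theta_w^n$$
for some $\zeta\in[0,\rho]$. By \eqref{Lambda}, for small $\rho$ this is at least $\kappa\eps$ if $l<n$, and at most $-\kappa\eps$ if $l\ge n$. By the second step and concavity, $\sup_{[-\rho,\rho]}G_{M_0}=O(\eps^2)$. So a block $R\,l\,b$ with $l\ne n$ contributes at most $-\kappa\eps/2$.

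\smallskip
Now cut a $\rho$-circuit into blocks. Each letter $R$ begins either a block $R\,l\,b$ with $l\ne n$, or a block $M_i$ with $i$ maximal. The remaining letters are blocks by themselves. Every block has a non-positive contribution. For fixed $\eps$, if the sum is close to $0$, then each $R$ begins a complete word $M$, and the positions of all blocks are close to $0$. Lemma \ref{criterion} concludes the proof.
\end{proof}

\subsection{Doubling}
A \emph{doubler} consists of three vertices $w_0,w,u$ and ten flat positive edges. These are an edge $a$ from $w_0$ to $w$, an edge $b$ from $w$ to $u$, seven loops at $u$, and an edge $h$ from $u$ to another vertex. The only other edges allowed to touch $w_0,w,u$ are the \emph{inputs}, which go from other vertices to $w_0$.

\begin{proposition}\label{doubling}
If the inputs of a doubler are flat and positive, we can remove the doubler and replace each input $e$ by two flat positive edges from $o(e)$ to $t(h)$.
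\end{proposition}
\begin{proof}
{\bf First step: the lengths of the loops.}
Given two loops at $u$, Lemma \ref{elem}(c) adds the length of one to the length of the other, modulo $p_u$. Doing this $p_u-1$ times subtracts it. By Euclid's algorithm, we can make one of the two lengths divisible by $p_u$. We thus obtain six loops with lengths divisible by $p_u$, and we delete the seventh.

\smallskip
{\bf Second step: splitting.}
Make $a$ sharp by Lemma \ref{elem}(b), and apply Lemma \ref{elem}(d) at $w_0$. Each input becomes two sharp edges entering $w$. These edges $R$ satisfy $\theta_w\max s_R<\min s_R$.

\smallskip
{\bf Third step: a wiring of $\{u\}$.}
Between two consecutive exits along $h$ there is one exit along each loop. Name the loops $c_1,r_1,r_2,h_1,r_0,c_2$, in the increasing order of these exits. Take the ring $r_0\to r_1\to r_2\to r_0$ and three tracks:
\begin{itemize}
\item $b$, ending with a junction;
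\item $c_1\to c_2$, starting at the switch $r_0$ with $\xi_{r_0}'<\xi_{r_0}$, and ending with a junction;
\item $h_1\to h$, starting at the switch $r_1$ with $\xi_{r_1}'>\xi_{r_1}$.
\end{itemize}
Choose the exits of the two junctions large enough for the required inequalities to hold.

For $\eps=d^{-n}$, an arrow to a loop $e'$ with exit $\theta_u^iy_{e'}$ lasts $n+ip_u+\ell_{e'}$ iterations. By the first step, we can choose the exit of $c_1\to c_2$ so that $r_0\to c_1\to c_2\to r_0$ lasts exactly as long as the ring, for every $\eps$.

This wiring will produce a vertex $v$ with a negative loop $c$ such that $\ell_c=p_v$. It will also produce positive edges from $w$ to $v$ and from $v$ to $t(h)$, which we still call $b$ and $h$.

\smallskip
{\bf Fourth step: counting.}
The order of the choices matters here. Let $\alpha$ be the form of Remark \ref{unit} for the track $c_1\to c_2$. Before wiring, we use Lemma \ref{elem}(b), which does not change the value of $\alpha$. Since $\Z[1/d]$ is dense in $\R$, we can arrange that
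$$s_R=k_Rd^{-i}\alpha\qquad\text{for all }R,$$
with positive integers $k_R$ and $i$.

These integers being fixed, we apply Proposition \ref{wiring} and Remark \ref{unit}. We take $\eps$ so small that $4k_R\theta_v\le\theta_w$ for all $R$. Lemma \ref{counter} then turns the edges $R$ into flat edges entering $v$. Finally, we concatenate each of them with $h$ by Lemma \ref{elem}(c), and we delete $v$.
\end{proof}

\subsection{Roses}
A \emph{rose of size $N$} is a vertex with $N$ flat positive loops, of one of two kinds. An \emph{isolated} rose is touched by no other edge. A rose \emph{between $o$ and $t$} is touched by exactly two other edges, both flat and positive: one comes from $o$ and the other goes to $t$.

\begin{lemma}\label{graph}
Let $\CG$ be a graph with $n_V$ vertices and $n_E$ edges. We can replace a rose of size at least $n_V+2n_E+2$ by a copy of $\CG$ with flat positive edges. The entering and leaving edges, if any, remain flat and positive, and can be attached to prescribed vertices of $\CG$.
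\end{lemma}
\begin{proof}
Order the loops by their exits, starting from an exit along the leaving edge $h$ if there is one. To each edge of $\CG$, and to $h$, assign a pair of consecutive loops. To each vertex of $\CG$ assign one further loop. Delete the unused loops.

Consider a vertex of $\CG$ with $k$ outgoing edges, counting $h$ if it is attached there. Let $r_0$ be its own loop. Let $(r_i,c_i)$, $1\le i\le k$, be the pairs of its outgoing edges, where $c_i$ has the larger exit. Form the ring $r_0\to\dots\to r_k\to r_0$, and start a track with $c_i$ at the switch $r_{i-1}$.

For an edge of $\CG$, this track consists of $c_i$ alone, and ends with a junction to the ring of the target vertex. For $h$, the track is $c_i\to h$. The entering edge is a track by itself, ending with a junction. Choose the exits of the junctions large, and apply Proposition \ref{wiring}.
\end{proof}

\begin{proposition}\label{rose}
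We can replace a rose of size $200$ by a rose of the same kind and of any size. We can replace a rose of size $200$ between $o$ and $t$ by any number of flat positive edges from $o$ to $t$.
\end{proposition}
\begin{proof}
Let $\CG$ consist of a vertex and a closed path from it through $r$ doublers in series. It has $3r+1$ vertices and $10r+1$ edges. By Lemma \ref{graph}, it can be obtained from a rose of size $23r+5$. Applying Proposition \ref{doubling} $r$ times, we get a rose of size $2^r$. Now $200\ge23\cdot8+5$, and $2^r\ge23(r+1)+5$ for $r\ge8$. The first claim follows by induction on $r$.

For the second claim, enlarge the rose and replace it by $r$ doublers in series between $o$ and $t$. Proposition \ref{doubling} gives $2^r$ edges, and we delete the extra ones.
\end{proof}

\begin{lemma}\label{seed}
Some trigonometric polynomial carries an isolated rose $\Gamma_0$ of size $200$ with vertex $\{0\}$.
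\end{lemma}
\begin{proof}
Take $\ell_e=0$, and let $y_e$ run through $200$ positive integers not divisible by $d$. Choose $\eta$ as in Section \ref{sec-net}, so small that $K(\Gamma_0)\cap[-d\eta,d\eta]$ consists of $0$ and of exits. Let $A_0\le0$ be a smooth function with zero set $[-\eta,\eta]\cup K(\Gamma_0)$, and with $A_0''<0$ at the finitely many zeros outside $[-\eta,\eta]$.

A point whose forward orbit stays in this zero set belongs to $K(\Gamma_0)$. Hence $\Omega(A_0)\subset K(\Gamma_0)$. Near $0$ we have $G_e(x)=\sum_{n\ge1}A_0(d^{-n}(y_e+x))$. Each term has a maximum, equal to $0$, at $x=0$, and the first maximum is non-degenerate. So $A_0$ carries $\Gamma_0$.

By the first part of Lemma \ref{solve}, $A_0$ is a $C^2$-limit of trigonometric polynomials for which $\lambda_{\{0\}}$ and all the $G_e(0)$, $G_e'(0)$ vanish. By Lemma \ref{criterion}, they eventually carry $\Gamma_0$.
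\end{proof}

\section{Proof of Theorem 1: realization of a simplex}\label{sec-th1}

\subsection{Selection for $\mu_\beta$}
The next proposition lets us steer the ground states by the choice of the graph.

\begin{proposition}\label{gibbs}
Let $A$ carry a network which contains a cycle and whose edges are all flat. Let $I$ be a set of vertices such that every path of positive length from $I$ to $I$ passes through at least $J$ intermediate vertices. Then every ground state of $A$ gives total mass at most $35/J$ to the vertices of $I$.
\end{proposition}
\begin{proof}
Put $L=\log_d\beta$, with $\beta$ large. Constants may depend on $A$ and on the network, but not on $\beta$.

\smallskip
{\bf First step: $\CP(\beta)\ge1/(2L)$.}
Repeat a cycle to get a closed path with $k$ edges. At each vertex $v$ on it, stay for $\lceil L/p_v\rceil$ or $\lceil L/p_v\rceil+1$ periods. By Lemma \ref{coding}, this gives $2^k$ distinct periodic points. The corresponding circuits last at most $k(L+C)$ iterations, and their positions are $O(1/\beta)$. By \eqref{sum},
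$$\sum_{n\le k(L+C)}\ \sum_{T^nx=x}e^{\beta S_nA(x)}\ge2^ke^{-Ck/\beta}.$$
The exponential growth rate of the inner sum is $\CP(\beta)\ge0$. Letting $k\to+\infty$, we get $(L+C)\CP(\beta)\ge\log2-C/\beta$. This proves the claim.

\smallskip
{\bf Second step: visits are not too long on average.}
Fix a vertex $v$ with period $p$, and put
$$\varphi_j=\mu_\beta\{x:\ \eta d^{-j-1}<\mathrm{dist}(x,v)\le\eta d^{-j}\}.$$
Then $\varphi(v):=\varphi_0$ is the frequency of the visits to $v$ along a $\mu_\beta$-typical orbit. By invariance, $\varphi_{j+1}\le\varphi_j$. Apply \eqref{jac} to the inverse branches of $T^{kp}$ which fix the points of $v$. For $j\ge2L$ this gives
$$\varphi_{j+kp}\le e^{C\beta d^{-j}-kp\CP(\beta)}\varphi_j\le2e^{-kp/(2L)}\varphi_0 .$$
Since $\mu_\beta$ has no atom,
\begin{equation}\label{upper}
\mu_\beta(\CN_v)=\sum_{j\ge0}\varphi_j\le\Big(2L+1+\frac{2p}{1-e^{-p/(2L)}}\Big)\varphi(v)\le7L\,\varphi(v).
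\end{equation}

\smallskip
{\bf Third step: most visits are long.}
Take $\rho$ and $U$ as in Lemma \ref{coding}, and $V_*$ as in Lemma \ref{usc}. Since $\CP(\beta)\ge0$, we have $-\int A^{V_*}d\mu_\beta\le(\log d)/\beta$. Hence $\mu_\beta(\T\setminus U)=O(1/\beta)$.

Along a typical orbit, call the end of a visit \emph{regular} if it lies in $U$. Irregular ends have frequency $O(1/\beta)$. During a maximal run of regular ends, the orbit follows a word $e_1n_1e_2\dots$ with positions $|x_i|\le\rho$. By \eqref{step}, the sum of $A^{V_*}$ over this run is
$$\sum_i G_{e_i}(x_i)+O(1)\le-\kappa\sum_i x_i^2+O(1).$$
Since $A^{V_*}\le0$ everywhere, the sum of the $x_i^2$ per unit of time is $O(1/\beta)$. So the regular ends with $|x_i|>\beta^{-1/4}$ have frequency $O(\beta^{-1/2})$. Every other regular end leads, along an edge, to a visit of length at least $L/5$.

Apart from exceptions of frequency $O(\beta^{-1/2})$, each visit to $I$ is therefore followed by $J$ visits of length at least $L/5$ before the next visit to $I$. Thus
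$$\Big(\sum_{v\in I}\varphi(v)-O(\beta^{-1/2})\Big)\frac{JL}5\le1 .$$
Together with \eqref{upper}, this gives $\sum_{v\in I}\mu_\beta(\CN_v)\le35/J+o(1)$.
\end{proof}

\subsection{The inductive step}
We use the norm $|\mu|=\sum_n2^{-|n|}|\widehat\mu(n)|$ on measures. It induces the weak* topology on probabilities, and any two probabilities are at distance at most $4$.

For a finite set $I$ and $J\ge1$, let $\CG(I,J)$ be the following graph. The elements of $I$ are vertices. For each $(i,j)\in I^2$ there is a path from $i$ to $j$ through $J$ further vertices of its own, and the last of these has $200$ loops.

\begin{proposition}\label{induction}
Let $A\in\CE$ carry a network with graph $\CG(I,J)$ and flat positive edges. Let $\CG$ be a finite non-empty graph and $\delta>0$. For each vertex $\gamma$ of $\CG$, let $\bar\nu_\gamma$ be a convex combination of the $\nu_i$, $i\in I$. Then there is $B$, arbitrarily close to $A$, which carries a network with graph $\CG$ and flat positive edges, such that
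\begin{enumerate}
\item $|\nu_\gamma-\bar\nu_\gamma|<\delta$ for every $\gamma$;
\item for all $B'$ close to $B$, every forward orbit in $\Omega(B')$ is $\delta$-dense in $\Omega(B')$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\CG$ have $n_V$ vertices and $n_E$ edges, and fix $i_0\in I$. For each $\gamma$ choose a closed walk in $I$, starting from $i_0$, which uses every ordered pair $(i,j)$. We take it long, and such that the average of the $\nu_i$ along it is within $\delta/2$ of $\bar\nu_\gamma$, even after adding up to $n_E+1$ passages through $i_0$. Let $Q$ be the total length of these walks, and put $N=Q(1+n_V+2n_E)$.

By Lemma \ref{elem}(c) and (a), remove the first $J-1$ intermediate vertices of each path. By Proposition \ref{rose}, replace each rose by a large number of parallel edges. The space of compact subsets of $\T$ is compact. So for each $(i,j)$ we can keep $N$ edges from $i$ to $j$ whose orbit closures are mutually $\delta/3$-close in the Hausdorff metric. Let $A^*$ be the resulting potential, and $K^*$ the compact set of its network.

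Realize the walks by $Q$ distinct edges. Their exits at $i_0$ cut the circle $\R_{>0}/\theta_{i_0}^{\Z}$ into at most $Q$ arcs. One of these arcs contains the exits of $n_V+2n_E$ unused loops. Keep these loops and the edges of the walks, and delete all other edges.

Wire these loops as in Lemma \ref{graph}, but insert the walk of $\gamma$ at the end of the ring of $\gamma$, just before the return to $r_0$. This is a wiring of $W=I$. Proposition \ref{wiring} gives a potential $B$ which satisfies (1).

Each ring contains an edge from $i$ to $j$ for every $(i,j)$. For small $\eps$, the set $K^*$ therefore lies in the open $\delta/2$-neighborhood of each new vertex. Let $U$ be the set of points whose forward orbit has $K^*$ in its open $\delta/2$-neighborhood. This set is open, and it contains the compact set of the new network. Apply Lemma \ref{usc} to $A^*$ and to $B$. If $B$ is close enough to $A^*$ and $B'$ is close enough to $B$, then $\Omega(B')$ lies both in $U$ and in the $\delta/2$-neighborhood of $K^*$. This gives (2).
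\end{proof}

\subsection{Passing to the limit}
By a theorem of Lazar and Lindenstrauss \cite[\S5]{LL}, $\CS$ is affinely homeomorphic to the inverse limit of a sequence of finite-dimensional simplices $\CS_k$ under surjective affine maps $\pi_k:\CS_{k+1}\to\CS_k$. We write $a=(a_k)$ for its points, and $I_k$ for the set of extreme points of $\CS_k$. Fix a sequence $(a^k)$ in $\CS$ which accumulates on every point of $\CS$.

We construct potentials $A_k\in\CE$ and nested closed balls $\CB_k$ centered at $A_k$. The potential $A_k$ will carry a network with graph $\CG(I_k,k)$ and flat positive edges. We get $A_1$ from Lemma \ref{seed}, Proposition \ref{rose} and Lemma \ref{graph}, and we take any ball $\CB_1$ centered at $A_1$.

Suppose that $A_k$ and $\CB_k$ are given. Let $\iota_k$ be the affine map on $\CS_k$ which sends $i\in I_k$ to $\nu_i$. It is injective, so there is $c_k>0$ with
$$|\iota_k(x)-\iota_k(x')|\ge c_k\|x-x'\|_1$$
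in barycentric coordinates. Put $\delta_k=\min(c_k/k,\delta_{k-1}/2)$, with $\delta_0=1$.

Apply Proposition \ref{induction} with $\delta_k$ and $\CG=\CG(I_{k+1},k+1)$. The target measure is $\iota_k(\pi_ki)$ for $i\in I_{k+1}$, and $\iota_k(a^k_k)$ for all the other vertices. We obtain $A_{k+1}$ in the interior of $\CB_k$, with
\begin{equation}\label{cauchy}
|\iota_{k+1}-\iota_k\circ\pi_k|<\delta_k\qquad\text{on }\CS_{k+1}.
\end{equation}
By Proposition \ref{gibbs}, the ground states of $A_{k+1}$ are within $\delta_k+140/(k+1)$ of $\iota_k(a_k^k)$. Hence, for some $\beta_k\ge k$, the potential $B=A_{k+1}$ has the following properties:
\begin{enumerate}
\item[(i)] $\Mmax(B)$ lies in the open $\delta_k$-neighborhood of $\iota_k(\CS_k)$;
\item[(ii)] the equilibrium state of $\beta_kB$ is at distance less than $\delta_k+140/k$ from $\iota_k(a_k^k)$;
\item[(iii)] every forward orbit in $\Omega(B)$ is $\delta_k$-dense in $\Omega(B)$.
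\end{enumerate}
These properties persist near $A_{k+1}$. Choose $\CB_{k+1}\subset\CB_k$, of radius at most $\delta_k$, on which they hold. This completes the induction.

Let $A=\lim A_k$ be the common point of the balls. By \eqref{cauchy}, the formula $\iota(a)=\lim_k\iota_k(a_k)$ defines a continuous affine map on $\CS$, and $|\iota(a)-\iota_k(a_k)|\le2\delta_k$.

If $a\ne a'$, the sequence $\|a_k-a_k'\|_1$ is non-decreasing and eventually positive. So for large $k$,
$$|\iota(a)-\iota(a')|\ge c_k\big(\|a_k-a_k'\|_1-4/k\big)>0 .$$
Thus $\iota$ is an affine homeomorphism onto its image.

The measure $\iota_k(a_k)$ is maximizing for $A_k$, so $\iota(\CS)\subset\Mmax(A)$. The projections $\CS\to\CS_k$ are onto, so (i) puts $\Mmax(A)$ within $3\delta_k$ of $\iota(\CS)$ for every $k$. Hence $\iota(\CS)=\Mmax(A)$, which is item (1) of Theorem 1.

By (ii), $|\mu_{\beta_k}-\iota(a^k)|\to0$, which gives item (2). Item (3) follows from (iii). This finishes the proof of Theorem 1.

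\section{Proof of Theorem 2: uncountably many components}\label{sec-th2}
We construct potentials $A_k\in\CE$ carrying networks $\Gamma_k$. The network $\Gamma_k$ consists of $2^k$ isolated roses of size $200$ and of $2^k-1$ isolated vertices. We start from Lemma \ref{seed}. To pass from $\Gamma_k$ to $\Gamma_{k+1}$, we enlarge each rose by Proposition \ref{rose}. We then use Lemma \ref{graph} to replace it by two roses of size $200$ and one isolated vertex. The old isolated vertices are kept.

The compact sets $K(C)$ of the connected components $C$ of $\Gamma_k$ are disjoint, since each point of $K(C)$ lands on the vertex of $C$. Choose disjoint closed neighborhoods $U_k(C)$ of them, of radius at most $2^{-k}$. We arrange that each $U_{k+1}(C')$ lies in the neighborhood $U_k(C)$ of the component from which $C'$ comes.

For small $\rho$, each $\rho$-circuit of $\Gamma_k$ lies in a single $U_k(C)$. By Lemmas \ref{coding} and \ref{usc}, there is a closed ball $\CB_k$ centered at $A_k$ with the following property: if $B\in\CB_k$, then each term of large index of a tight sequence for $B$ lies in a single $U_k(C)$. At each stage we choose $A_{k+1}$ and $\CB_{k+1}$ inside $\CB_k$, with radii tending to $0$. Let $A=\lim A_k$. For every $k$, each irreducible component of $\Omega(A)$ lies in a single $U_k(C)$.

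An isolated vertex of $\Gamma_k$ is maximizing for all $A_l$ with $l\ge k$, hence for $A$. Its neighborhoods $U_l$ shrink to it, so it is an irreducible component of $\Omega(A)$. This gives infinitely many periodic components.

The roses form a binary tree. Let $(C_k)$ be an infinite branch. Any accumulation point of the measures of the vertices of the $C_k$ is maximizing for $A$, and is supported in $\bigcap_kU_k(C_k)$. This intersection therefore contains an irreducible component of $\Omega(A)$. Distinct branches give disjoint intersections, and there are continuum many branches. This finishes the proof of Theorem 2.

\section{Finite codimension: proof of Corollary 3}\label{sec-cor}
Let $\Gamma_0$ be the rose of Lemma \ref{seed}. Since its edges are loops, the forms $\lambda_{\{0\}}$, $G_e(0)$ and $G_e'(0)$ are linear. By Lemma \ref{solve}, their common kernel in $\CE$ is a closed subspace of codimension $401$.

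Let $\mathcal U$ be the set of potentials in $\CE$ which carry $\Gamma_0$. It is non-empty by Lemma \ref{seed}, and it is open in this subspace by Lemma \ref{criterion}. The only invariant probability on $K(\Gamma_0)$ is the Dirac mass at $0$.

The constructions of Sections \ref{sec-th1} and \ref{sec-th2} can start from any element of $\mathcal U$, and can be carried out inside any ball around it. This proves Corollary 3.

\end{document}
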